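\documentclass[a4paper, UKenglish]{lipics-v2021}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[linesnumbered,ruled,noend]{algorithm2e}

\nolinenumbers

\newcommand\D{\mathcal{D}}
\newcommand\PP{\mathbb P}
\newcommand\EE{\mathbb E}
\DeclareMathOperator{\vol}{vol}

\title{Optimal exact-size sampling for directed acyclic graphs with a stack and a fair coin}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}

\begin{document}

\maketitle

\begin{abstract}
  We give a short and elementary proof of the theorem of Gabryelski, Go{\l}\k{e}biewski and P\'epin that a uniform directed acyclic graph on~$n$ labelled vertices can be generated, without preprocessing, using $\frac{n^2}{2}+o(n^2)$ operations and random bits on average.
  The graph is read off the binary digits of~$n$ numbers in~$[0,1)$, each of which is at least half of the previous one, and these numbers are produced by a stack in linear time.
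  The sampler needs only fair bits, and it uses at most~$28n$ more of them on average than the entropy of its output.
\end{abstract}

\section{Introduction}

Uniform random generators supply test inputs for programs and experimental data for conjectures. They are usually derived from a solution to the corresponding counting problem: the recursive method~\cite{FZV1994} works from tables of counts, and the Boltzmann method~\cite{DFLS2004} from values of generating functions. A generator that works from fair coin flips must use, on average, at least as many flips as the entropy of its output~\cite{KY1976}, and one would like to come close to this bound.

This paper is about labelled Directed Acyclic Graphs (DAGs), which were counted by Robinson~\cite{Robinson1973} and Stanley~\cite{Stanley1973}. Their random generation was first approached with a Markov chain~\cite{MDB2001}, and then with the recursive method~\cite{KM2015,TVK2020}, which reaches quadratic time after a preprocessing stage. Recently, Gabryelski, Go{\l}\k{e}biewski and P\'epin~\cite{GGP2026} obtained an asymptotically optimal exact-size sampler. It needs no preprocessing, uses $\frac{n^2}{2}+o(n^2)$ random bits on average, and consists of a linear-time rejection phase and one pass over the adjacency matrix. To build it, they define a Boltzmann model for graphic generating functions, decompose DAGs by a peeling process, construct Boltzmann samplers for the pieces, and assemble the pieces by leapfrogging at the dominant singularity $\rho_1\approx1.488$. The algorithm solves a transcendental equation for each vertex, and its analysis relies on the asymptotics of supercritical sequences.

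Our contribution is an \textbf{elementary proof of this optimality theorem}, by means of a different sampler (Theorem~\ref{thm:main}). It rests on two observations. First, a uniform DAG can be read off the binary digits of a uniform point of the polytope
\[
  P_n=\{y\in[0,1)^n : y_i\le 2y_{i+1}\text{ for } 1\le i<n\}.
\]
Second, a coordinate that is at least~$\frac12$ puts no constraint on the earlier ones. So we can draw the coordinates in turn and, when a constraint fails, erase them only back to the latest such coordinate. No generating function, asymptotic estimate or numerical computation is involved. The proof also gives a sharper bound: the sampler \textbf{exceeds the entropy by only~$O(n)$ random bits}.

Both observations have close relatives in the literature. Our vertex ordering is essentially the lexicographic topological order of Coffman and Graham~\cite{CG1972}. Coding a neighbourhood by a sum of powers of two is Ackermann's encoding, which was used to count transitive sets and extensional DAGs~\cite{Peddicord1962,PT2011}. Similar codings turn acyclic automata~\cite{Priez2015} and DAGs with prescribed out-degrees~\cite{GP2026} into generalised parking functions, whose numbers are normalised volumes of Pitman--Stanley polytopes~\cite{SP2002}. Theorem~\ref{thm:encoding} is a continuous version of these correspondences. The erasing rule is an instance of the randomness recycler of Fill and Huber~\cite{FH2000}, from whom we take the form of the invariant and the use of a potential function. As in~\cite{GGP2026}, we postpone most of the edges until the rejection phase is over. What we add is the remark that, after rescaling, the encoding has a constraint simple enough to be recycled in linear time. We prove everything that the sampler requires.

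Section~\ref{sec:def} fixes the model of computation, Section~\ref{sec:encoding} presents the encoding, and Section~\ref{sec:exact} describes and analyses the sampler.

\section{Definitions and basic properties}\label{sec:def}

We write $[a..b]=\{a,\dotsc,b\}$, and logarithms are in base~$2$. Let~$\D_n$ be the set of DAGs with vertex set~$[1..n]$. A \emph{topological order} of $G\in\D_n$ is a permutation~$\sigma$ such that every edge goes forwards in the list $\sigma(1),\dotsc,\sigma(n)$. Our sampler returns a DAG as such a list, together with the~$\binom n2$ cells above the diagonal of the adjacency matrix taken in that order.

Operations on words of~$O(\log n)$ bits have unit cost. A request to the random generator returns at most one word of independent fair bits, and every bit is counted.

\subsection{Lazy real numbers}\label{sec:lazy}

The binary digits of a uniform number in~$[0,1)$ are independent fair bits. Following von Neumann~\cite{vN1951} and Knuth and Yao~\cite{KY1976}, we store only the digits that have been read so far, and draw each further digit when it is first needed. Deferring these draws does not change the distribution of a run. We may therefore prove correctness as if all digits were drawn in advance, and pay only for those that are read. We ignore the null events that a number has two binary expansions or that two compared numbers are equal.

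\subsection{Uniform permutations}\label{sec:perm}

It is well known that a uniform permutation of~$[1..n]$ can be drawn in expected time~$O(n)$ with at most $\log n!+3n$ bits on average. Indeed, the Fisher--Yates shuffle needs one uniform element of $[0..m-1]$ for each $m\in[2..n]$, and we can take $\lfloor mU\rfloor$ for a lazy uniform~$U$. Read $\lceil\log m\rceil$ digits of~$U$ in one request, then one digit at a time until $\lfloor mU\rfloor$ is determined. If~$r$ extra digits do not suffice, then~$U$ lies in one of at most~$m$ intervals of length $2^{-\lceil\log m\rceil-r}$, namely those containing a multiple of~$1/m$. This has probability at most~$2^{-r}$. Hence the draw takes constant expected time and at most $\lceil\log m\rceil+2$ bits on average.

\section{Encoding DAGs by points of a polytope}\label{sec:encoding}

\subsection{Unique ordering of DAGs: sorting by keys}

A DAG usually has many topological orders. We single out one of them, using real numbers to break ties.

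\begin{definition}
  A \emph{tagged DAG} is a pair~$(G,t)$, where $G\in\D_n$ and $t\in[0,1)^n$ has distinct coordinates. Given a topological order~$\sigma$ of~$G$, the \emph{key} of a vertex~$v$ is
  \[
    \kappa(v)=t_v+\sum_{i\,:\,\sigma(i)\to v}2^{i-1}.
  \]
  The order is \emph{sorted} if $\kappa(\sigma(1))\le\dots\le\kappa(\sigma(n))$.
\end{definition}

The integer part of a key lists the in-neighbours of the vertex, and its fractional part is the tag. In particular, the keys are distinct and $0\le\kappa(\sigma(j))<2^{j-1}$.

\begin{lemma}[Sorted order]\label{lem:sorted}
  Every tagged DAG has exactly one sorted topological order.
\end{lemma}

\begin{proof}
  Once $\sigma(1),\dotsc,\sigma(j-1)$ are chosen, call a remaining vertex \emph{ready} if all its in-neighbours have been chosen. A ready vertex exists by acyclicity, and the topological orders are obtained by choosing a ready vertex at each step.

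  The key of a ready vertex is already determined and is less than~$2^{j-1}$. Any other remaining vertex will have an in-neighbour in position~$j$ or later, hence a key of at least~$2^{j-1}$. Thus~$\sigma$ is sorted if and only if, for every~$j$, the vertex~$\sigma(j)$ is the ready vertex with the smallest key. This rule defines exactly one order.
\end{proof}

\subsection{Reading a DAG from binary digits}

For a permutation~$\sigma$ of~$[1..n]$ and a point $y\in P_n$, define $G(\sigma,y)\in\D_n$ as follows: for $1\le d<j\le n$,
\begin{equation}\label{eq:decode}
  \sigma(j-d)\to\sigma(j)\text{ is an edge}
  \iff
  \text{the $d$-th binary digit of $y_j$ is $1$},
\end{equation}
and there are no other edges.

\begin{theorem}[Encoding]\label{thm:encoding}
  If~$\sigma$ is a uniform permutation and~$y$ is an independent uniform point of~$P_n$, then $G(\sigma,y)$ is uniform in~$\D_n$. Moreover,
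  \begin{equation}\label{eq:count}
    |\D_n|=n!\,2^{\binom n2}\vol(P_n).
  \end{equation}
\end{theorem}

\begin{proof}
  The substitution $x_j=2^{j-1}y_j$ multiplies volumes by $2^{\binom n2}$ and maps~$P_n$ onto
  \[
    Q_n=\{x : x_1\le\dots\le x_n\text{ and }0\le x_j<2^{j-1}\text{ for all }j\}.
  \]
  Discard the null set where two coordinates of~$x$ have the same fractional part. Given~$(\sigma,x)$, let $G=G(\sigma,y)$ and let~$t_{\sigma(j)}$ be the fractional part of~$x_j$. The $d$-th digit of~$y_j$ has weight $2^{j-d-1}$ in~$x_j$, so~\eqref{eq:decode} says precisely that $\kappa(\sigma(j))=x_j$. Thus the pairs~$(\sigma,x)$ correspond to the tagged DAGs equipped with a sorted topological order. By Lemma~\ref{lem:sorted}, the map $(\sigma,x)\mapsto(G,t)$ is a bijection onto the tagged DAGs.

  When~$\sigma$ and the integer parts of the~$x_j$ are fixed, $G$ is fixed and $x\mapsto t$ is a translation followed by a permutation of the coordinates. So the bijection preserves volume. The pairs~$(\sigma,x)$ that produce a given~$G$ therefore have the same total volume as the set of all tag vectors, which is~$1$. This proves uniformity, and summing over~$G$ gives~\eqref{eq:count}.
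\end{proof}

For example, take the edges $1\to2$, $1\to3$, $4\to2$ and the tags $t=(0.7,0.1,0.2,0.6)$. The sorted order is $(4,1,3,2)$, with keys $x=(0.6,0.7,2.2,3.1)$, and $y=(0.6,0.35,0.55,0.3875)$. Also, $\vol(P_2)=\frac34$ and $\vol(P_3)=\frac{25}{48}$, so~\eqref{eq:count} gives the known values $|\D_2|=3$ and $|\D_3|=25$.

\section{Exact size sampling}\label{sec:exact}

We can now state the main result, which contains the optimality theorem of~\cite{GGP2026}.

\begin{theorem}[Optimal exact-size sampling]\label{thm:main}
  For every $n\ge1$, Algorithm~\ref{algo:stack} returns a uniform element of~$\D_n$, using only fair bits and no preprocessing. It consists of a phase of expected time~$O(n)$ and a single pass that writes each of the~$\binom n2$ cells of the output once. On average, it makes $\frac{n^2}{2}+O(n)$ memory accesses and requests to the generator, and the number of random bits it uses is at most
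  \[
    \binom n2+\log n!+27n\;\le\;\log|\D_n|+28n\;=\;\frac{n^2}{2}+O(n\log n).
  \]
\end{theorem}

\subsection{Rejection with a stack}

It remains to draw a uniform point of~$P_n$. Call a number in~$[0,1)$ \emph{large} if it is at least~$\frac12$, that is, if its first digit is~$1$. When~$y_{i+1}$ is large, the constraint $y_i\le2y_{i+1}$ holds automatically. Algorithm~\ref{algo:stack} keeps a point of~$P_k$ on a stack of height~$k$, where~$P_0$ consists of the empty sequence. We set $y_0=0$, so that an empty stack accepts any number.

\begin{algorithm}[ht]
  \DontPrintSemicolon
  \SetKwFunction{StackDAG}{StackDAG}
  \SetKwProg{Fn}{function}{}{}

  \Fn{\StackDAG{$n$}}{
    start with an empty stack\;
    \While{the stack $(y_1,\dotsc,y_k)$ has height $k<n$}{
      $u\gets$ a fresh lazy uniform number in $[0,1)$\;
      \eIf{$y_k\le 2u$\label{line:test}}{
        push $u$\;
      }{
        pop entries until a large one has been popped or the stack is empty\;
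      }
    }
    $\sigma\gets$ a uniform permutation of $[1..n]$\;
    \KwRet{$G(\sigma,y)$, written out according to~\eqref{eq:decode}}\label{line:pass}\;
  }
  \caption{Exact-size sampler of DAGs based on a stack}
  \label{algo:stack}
\end{algorithm}

An iteration of the \textbf{while} loop is called a \emph{round}. Let~$T$ be the number of rounds and let~$K_s$ be the height of the stack after~$s$ rounds.

\begin{lemma}[Distribution of the stack]\label{lem:invariant}
  Conditionally on any sequence of heights $K_0,\dotsc,K_s$ of positive probability, the stack after~$s$ rounds is uniform in~$P_{K_s}$.
\end{lemma}

\begin{proof}
  We use induction on~$s$, the case $s=0$ being trivial. Condition on $K_0,\dotsc,K_s$ with $K_s=k<n$. Then $(y_1,\dotsc,y_k,u)$ is uniform in $P_k\times[0,1)$. We condition further on~$K_{s+1}$.
  \begin{itemize}
    \item We have $K_{s+1}=k+1$ exactly when $(y_1,\dotsc,y_k,u)\in P_{k+1}$. The new stack is then uniform in~$P_{k+1}$.
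    \item For $1\le j<k$, we have $K_{s+1}=j$ exactly when $y_{j+1}$ is large, none of $y_{j+2},\dotsc,y_k$ is large, and $2u<y_k$. These conditions do not involve $y_1,\dotsc,y_j$, and they imply $y_j\le2y_{j+1}$, the only constraint that links $y_1,\dotsc,y_j$ to the other coordinates. The event is therefore a product $P_j\times B$ for some set~$B$, and the new stack $(y_1,\dotsc,y_j)$ is uniform in~$P_j$.
    \item Otherwise $K_{s+1}=0$, and there is nothing to prove.\qedhere
  \end{itemize}
\end{proof}

\begin{lemma}[Number of rounds]\label{lem:rounds}
  We have $\EE[T]\le8n$.
\end{lemma}

\begin{proof}
  Let~$L_s$ be the number of large entries on the stack after $\min(s,T)$ rounds. Condition on $K_0,\dotsc,K_s$ with $K_s=k<n$. If $k\ge1$, Lemma~\ref{lem:invariant} shows that, given the entries below it, $y_k$ is uniform in $[y_{k-1}/2,1)$. Hence~$y_k$ has mean at most~$\frac34$, which is also true for $k=0$.

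  In the next round, $u$ is large with probability~$\frac12$, and the stack then gains a large entry. The number~$u$ is rejected with probability $\EE[y_k]/2\le\frac38$, and the stack then loses at most one large entry. In all other cases the number of large entries is unchanged. Averaging over the heights, we get
  \[
    \EE[L_{s+1}-L_s]\ge\left(\tfrac12-\tfrac38\right)\PP[T>s]=\tfrac18\,\PP[T>s].
  \]
  Since $L_0=0$ and $L_s\le n$, summing over~$s$ gives $\EE[T]=\sum_{s\ge0}\PP[T>s]\le8n$.
\end{proof}

\subsection{Correctness and complexity}

The next two lemmas together prove Theorem~\ref{thm:main}.

\begin{lemma}[Correctness of Algorithm~\ref{algo:stack}]
  Algorithm~\ref{algo:stack} terminates almost surely and returns a uniform element of~$\D_n$.
\end{lemma}

\begin{proof}
  By Lemma~\ref{lem:rounds}, $T$ is almost surely finite. The event $T=s$ is determined by the heights up to round~$s$ and forces $K_s=n$. So the final stack is uniform in~$P_n$ by Lemma~\ref{lem:invariant}, and Theorem~\ref{thm:encoding} applies.
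\end{proof}

\begin{lemma}[Complexity of Algorithm~\ref{algo:stack}]
  Algorithm~\ref{algo:stack} satisfies the cost bounds of Theorem~\ref{thm:main}.
\end{lemma}

\begin{proof}
  The test at line~\ref{line:test} compares~$u$ with~$y_k/2$, whose digits are those of~$y_k$ preceded by a~$0$. We read both numbers from the left until they differ. As~$u$ is independent of all earlier numbers, the number~$\ell$ of positions read is geometric with mean~$2$, whatever happened before. The test draws~$\ell$ digits of~$u$ and at most $\ell-1$ digits of~$y_k$, hence at most~$3$ bits on average.

  Each entry is popped at most once, and its first digit is known from the test that admitted it. Popping thus takes total time~$O(T)$ and no random bits. By Lemma~\ref{lem:rounds}, the loop takes expected time~$O(n)$ and draws at most~$24n$ bits on average. By Section~\ref{sec:perm}, the permutation takes expected time~$O(n)$ and at most $\log n!+3n$ bits on average.

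  Line~\ref{line:pass} writes the first $j-1$ digits of~$y_j$ into column~$j$, for each~$j$. The digits already stored, of which there are~$O(n)$ on average, are copied. Every other cell receives one fresh bit. This makes~$\binom n2$ writes, at most~$\binom n2$ requests of one bit, and~$O(n)$ further memory accesses on average.

  Altogether, at most $\binom n2+\log n!+27n$ bits are used on average. Finally, $[\frac12,1)^n\subseteq P_n\subseteq[0,1)^n$, so~\eqref{eq:count} gives
  \[
    \binom n2+\log n!-n\;\le\;\log|\D_n|\;\le\;\binom n2+\log n!\,,
  \]
  and the remaining bounds follow.
\end{proof}

\section{Implementation considerations}

A stack entry is just a list of digits, of constant expected length when amortised over the run. There is no rounding error to control, so the output is exactly uniform whenever the bits are fair. The final pass can fill a whole word of a column with one request. If a matrix indexed by the labels is preferred, the same pass can write into cell $(\sigma(j-d),\sigma(j))$ of a zero matrix, at the price of one look-up in~$\sigma$ per cell. We have not benchmarked the algorithm.

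\section{Conclusion and perspectives}

Optimal exact-size sampling of DAGs follows from three short arguments: a DAG has one sorted order, erasing back to a large entry preserves uniformity, and the number of large entries has positive drift. The resulting sampler is within~$O(n)$ bits of the entropy.

The graphic Boltzmann model of~\cite{GGP2026} has other uses, notably sampling with a random size and a weight on edges, which we have not addressed. An edge weight would correspond here to biased digits. Our drift estimate does not survive when edges are rare, and it would be interesting to find an equally simple erasing rule that works for every weight.

\begin{thebibliography}{99}

\bibitem{CG1972}
E.~G. Coffman, Jr. and R.~L. Graham.
Optimal scheduling for two-processor systems.
\emph{Acta Informatica}, 1:200--213, 1972.

\bibitem{DFLS2004}
P.~Duchon, P.~Flajolet, G.~Louchard, and G.~Schaeffer.
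Boltzmann samplers for the random generation of combinatorial structures.
\emph{Combinatorics, Probability and Computing}, 13:577--625, 2004.

\bibitem{FH2000}
J.~A. Fill and M.~Huber.
The randomness recycler: a new technique for perfect sampling.
In \emph{Proceedings of FOCS 2000}, pages 503--511, 2000.

\bibitem{FZV1994}
P.~Flajolet, P.~Zimmermann, and B.~Van Cutsem.
A calculus for the random generation of labelled combinatorial structures.
\emph{Theoretical Computer Science}, 132:1--35, 1994.

\bibitem{GGP2026}
W.~Gabryelski, Z.~Go{\l}\k{e}biewski, and M.~P\'epin.
Boltzmann sampling and optimal exact-size sampling for directed acyclic graphs.
arXiv:2602.08471, 2026.

\bibitem{GP2026}
M.~Gruda and Y.~Peled.
Asymptotic enumeration of minimally $d$-rigid graphs.
arXiv:2611.39673, 2026.

\bibitem{KY1976}
D.~E. Knuth and A.~C. Yao.
The complexity of nonuniform random number generation.
In \emph{Algorithms and Complexity: New Directions and Recent Results}, pages 357--428. Academic Press, 1976.

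\bibitem{KM2015}
J.~Kuipers and G.~Moffa.
Uniform random generation of large acyclic digraphs.
\emph{Statistics and Computing}, 25:227--242, 2015.

\bibitem{MDB2001}
G.~Melan\c{c}on, I.~Dutour, and M.~Bousquet-M\'elou.
Random generation of directed acyclic graphs.
\emph{Electronic Notes in Discrete Mathematics}, 10:202--207, 2001.

\bibitem{vN1951}
J.~von Neumann.
Various techniques used in connection with random digits.
\emph{National Bureau of Standards Applied Mathematics Series}, 12:36--38, 1951.

\bibitem{Peddicord1962}
R.~Peddicord.
The number of full sets with $n$ elements.
\emph{Proceedings of the American Mathematical Society}, 13:825--828, 1962.

\bibitem{PT2011}
A.~Policriti and A.~I. Tomescu.
Counting extensional acyclic digraphs.
\emph{Information Processing Letters}, 111:787--791, 2011.

\bibitem{Priez2015}
J.-B. Priez.
Enumeration of minimal acyclic automata via generalized parking functions.
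In \emph{Proceedings of FPSAC 2015}. arXiv:1411.4757.

\bibitem{Robinson1973}
R.~W. Robinson.
Counting labeled acyclic digraphs.
In \emph{New Directions in the Theory of Graphs}, pages 239--273. Academic Press, 1973.

\bibitem{Stanley1973}
R.~P. Stanley.
Acyclic orientations of graphs.
\emph{Discrete Mathematics}, 5:171--178, 1973.

\bibitem{SP2002}
R.~P. Stanley and J.~Pitman.
A polytope related to empirical distributions, plane trees, parking functions, and the associahedron.
\emph{Discrete \& Computational Geometry}, 27:603--634, 2002.

\bibitem{TVK2020}
T.~Talvitie, A.~Vuoksenmaa, and M.~Koivisto.
Exact sampling of directed acyclic graphs from modular distributions.
In \emph{Proceedings of the 35th Conference on Uncertainty in Artificial Intelligence}, PMLR 115, 2020.

\end{thebibliography}

\end{document}
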